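# A short proof of the large deviation asymptotics for the invariant measure of Hawkes diffusion cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löcherbach proved the Freidlin–Wentzell formula for the invariant measure of a degenerate diffusion that approximates two oscillating populations of Hawkes processes. We give a short proof, valid for every open set. It uses two identities for the stationary process and one exchange of arrows in a tree. It needs no embedded Markov chain, exit-time asymptotics, hypoellipticity, small-time local controllability or compactness theorem for large deviations.

## 1. The theorem

### Setting

For $k=1,2$, fix integers $n_k\ge 0$ and constants $\nu_k>0$, $c_k\in\{-1,1\}$, $p_k\in(0,1)$. Put $n=n_1+n_2+2$ and $\bar k=3-k$. The diffusion $Y=(Y_{k,l})$ in $\mathbb R^n$ solves

$$
\begin{aligned}
dY_{k,l}&=(-\nu_kY_{k,l}+Y_{k,l+1})\,dt,\qquad 1\le l\le n_k,\\
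dY_{k,n_k+1}&=\big(-\nu_kY_{k,n_k+1}+c_kf_{\bar k}(Y_{\bar k,1})\big)\,dt+c_k\sqrt{\frac{f_{\bar k}(Y_{\bar k,1})}{Np_{\bar k}}}\;dw^{\bar k},
\end{aligned}\tag{1}
$$

where $w$ is a planar Brownian motion. We abbreviate this to $dY=b(Y)\,dt+N^{-1/2}\sigma(Y)\,dw$, and write $\theta_t$ for the flow of $b$.

The assumptions are those of [L].

- **(A1)** The functions $f_1,f_2$ are bounded, Lipschitz, analytic, nondecreasing, and bounded below by a positive constant.
- **(A2)** At the equilibrium $x^*$, the number $\varrho=c_1c_2f_1'(x^*_{1,1})f_2'(x^*_{2,1})$ is negative. The equation $(\nu_1+\lambda)^{n_1+1}(\nu_2+\lambda)^{n_2+1}=\varrho$ has at least two roots with positive real part.

The theorem is formulated in terms of the limit sets of the flow. As in [L], we quote their description from Mallet-Paret and Smith [MS] and Ditlevsen and Löcherbach [DL, Theorem 3]. We need only this part of it.

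- **(K)** The flow has one equilibrium $K_1=\{x^*\}$ and finitely many periodic orbits $K_2,\dots,K_L$. The $\omega$-limit set of every point meets $K=\bigcup_iK_i$.

Analyticity, monotonicity and (A2) enter only through (K).

The action of a path $\varphi\in C([0,t],\mathbb R^n)$ is

$$
I_t(\varphi)=\inf\Big\{\tfrac12\int_0^t|v|^2\,ds:\ \dot\varphi=b(\varphi)+\sigma(\varphi)v\Big\},\qquad \inf\emptyset=\infty .
$$

Let $V_t(x,y)$ be the infimum of $I_t$ over paths from $x$ to $y$, and let $V=\inf_{t>0}V_t$. A set as an argument of $V$ means an infimum over that set. Put $V_{ij}=V(K_i,K_j)$.

An *$\{r\}$-graph* on $\{1,\dots,L\}$ has exactly one arrow out of each vertex other than $r$, no arrow out of $r$, and no cycle. Define

$$
W_r=\min_{\{r\}\text{-graphs }g}\ \sum_{(i\to j)\in g}V_{ij},
\qquad
W(x)=\min_i\big(W_i+V(K_i,x)\big)-\min_jW_j .
$$

**Theorem.** *Assume (A1) and (A2). For each $N$, let $\mu^N$ be an invariant probability measure of (1). Then for every open set $D\subset\mathbb R^n$,*

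$$
\lim_{N\to\infty}\frac1N\log\mu^N(D)=-\inf_{x\in D}W(x).
$$

The main theorem of [L], Theorem 3 there, is the case where $D$ is bounded, has smooth boundary, and lies at positive distance from $K$.

### Earlier proofs

The formula is due to Freidlin and Wentzell [FW, Chapter 6], for elliptic diffusions. Rey-Bellet and Thomas [RT] extended their method to a class of degenerate diffusions, and Löcherbach [L] adapted it to (1). Her proof uses:

- Harris recurrence, obtained from Hörmander's condition and the support theorem;
- the small-time control estimates of Delarue and Menozzi [DM], and local controllability near $x^*$ and along the periodic orbits;
- a representation of $\mu^N$ by a Markov chain embedded at stopping times, with two-sided estimates of mean exit times;
- transition estimates for that chain, in terms of paths constrained to avoid some of the $K_i$;
- the graph lemmas of [FW].

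The simplest other approach I know is that of Puhalskii [P], which avoids the embedded chain. He extracts a subsequential large deviation limit of the invariant measures and studies the long-time limit of the cost. He then passes to the limit in the flux identity across a cut of the state space, where the cut is defined through the unknown rate function. The result is a system of *max-balance equations* that determines the rate function. His hypotheses in [P, §2] require zero-cost paths to approach a discrete set of equilibria, so they do not cover (1).

### What is new

The contribution is the proof; the removal of the conditions on $D$ is a by-product. We also reach Puhalskii's balance equations, (7) below, but by a much shorter route.

1. Stationarity of a single first-visit event gives the balance directly between neighbourhoods of the $K_i$ (Lemma 4). No cut of the state space is constructed.
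2. The whole argument is run on the $\limsup$ of $N^{-1}\log\mathbb P$. No limiting rate function is extracted, and no long-time limit of the cost is needed.
3. One exchange of arrows turns the balance equations into the formula for $W$.
4. The control theory reduces to polynomial interpolation (Lemma 1).

Several devices have classical sources. Reading the control off the path is an idea used in [RT]. Lemma 2 is a stationary version of [FW, Chapter 4, Lemma 2.2]. Lemma 4(b) rests on the fact, familiar from transition path theory [EV], that a stationary process passes from $A$ to $B$ as often as from $B$ to $A$. Exchanging arrows is the usual device in proofs of the Markov chain tree formula, such as [FW, Chapter 6, Lemma 3.1].

### The finite-time estimates

The only large deviation result we quote is the textbook one on a fixed time interval [DZ, Corollary 5.6.15]. Let $b$ be Lipschitz and let $\sigma$ be bounded and Lipschitz, as they are here. Let $\mathbb P^N_x$ be the law of $Y$ started at $x$. For compact $C\subset\mathbb R^n$, and for closed $F$ and open $O$ in $C([0,t],\mathbb R^n)$,

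$$
\limsup_{N\to\infty}\frac1N\log\sup_{x\in C}\mathbb P^N_x(F)\le-\inf_{\varphi\in F,\ \varphi(0)\in C}I_t(\varphi),\tag{2}
$$

$$
\liminf_{N\to\infty}\frac1N\log\inf_{x\in C}\mathbb P^N_x(O)\ge-\sup_{x\in C}\ \inf_{\varphi\in O,\ \varphi(0)=x}I_t(\varphi).\tag{3}
$$

These bounds are often stated for bounded $b$. Remark 1 recalls the truncation that removes this restriction.

## 2. Notation

Fix an arbitrary sequence of values $N\to\infty$. Let $\mathbb P^N$ be the law of the stationary process, with $Y_0\sim\mu^N$. For an event $E$ in path space, define its *rate* along this sequence by

$$
R(E)=-\limsup_N\frac1N\log\mathbb P^N(E)\in[0,\infty].
$$

The rate is invariant under time shifts, and

$$
R(E\cup E')=\min\{R(E),R(E')\}.\tag{4}
$$

For Borel sets $A,B\subset\mathbb R^n$, put

$$
R(A)=R(Y_0\in A),\qquad \Phi(A,B)=\inf_{t>0}R(Y_0\in A,\ Y_t\in B).
$$

By (4), $\Phi$ turns finite unions in either argument into minima.

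**It suffices to prove that $R(D)=\inf_DW$ for every nonempty open $D$.** Indeed, the sequence is arbitrary, so it may be chosen to realise either the upper or the lower limit of $N^{-1}\log\mu^N(D)$.

Finally, let $G_i$ be the open $\delta$-neighbourhood of $K_i$, and let $G=\bigcup_iG_i$. We always take $\delta>0$ so small that the $G_i$ are disjoint.

## 3. Four lemmas

**Lemma 1 (the cost).** *Each $V_t$, and hence $V$, is finite and upper semicontinuous on $\mathbb R^n\times\mathbb R^n$. Moreover,*

$$
\eta(\delta):=\max_i\ \sup_{x,y\in\overline{G_i}}V(x,y)\longrightarrow0\qquad(\delta\downarrow0).
$$

*Proof.* Let $\mathcal H$ be the **linear** space of paths $\varphi\in H^1([0,t],\mathbb R^n)$ that satisfy the noiseless equations

$$
\dot\varphi_{k,l}=-\nu_k\varphi_{k,l}+\varphi_{k,l+1},\qquad l\le n_k .
$$

Every path of finite action lies in $\mathcal H$. Conversely, each $\varphi\in\mathcal H$ is produced by exactly one control:

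$$
v_{\bar k}=\frac{\dot\varphi_{k,n_k+1}+\nu_k\varphi_{k,n_k+1}-c_kf_{\bar k}(\varphi_{\bar k,1})}{c_k\sqrt{f_{\bar k}(\varphi_{\bar k,1})/p_{\bar k}}}.
$$

Convergence in $H^1$ implies uniform convergence, so $I_t$ is finite and continuous on $\mathcal H$.

For any polynomials $q_1,q_2$, the path $\psi_{k,l}(s)=e^{-\nu_ks}q_k^{(l-1)}(s)$ lies in $\mathcal H$. Hermite interpolation in degree at most $2n_k+1$ lets us prescribe $q_k,q_k',\dots,q_k^{(n_k)}$ at both $0$ and $t$. This gives a path $\psi^{x,y}\in\mathcal H$ from $x$ to $y$ that depends linearly on $(x,y)$. Therefore

$$
V_t(x,y)=\inf\big\{I_t(\psi^{x,y}+\chi):\ \chi\in\mathcal H,\ \chi(0)=\chi(t)=0\big\}.
$$

This is an infimum of finite continuous functions of $(x,y)$, which proves the first claim.

Following the flow shows that $V=0$ on the compact set $K_i\times K_i$. For each $\varepsilon>0$, the open set $\{V<\varepsilon\}$ therefore contains $\overline{G_i}\times\overline{G_i}$ when $\delta$ is small. ∎

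**Lemma 2 (long absences are negligible).** *Fix $\delta$ and $t>0$. Let $Z_m$ be the event that none of $Y_t,Y_{2t},\dots,Y_{mt}$ lies in $G$. Then $R(Z_m)\to\infty$ as $m\to\infty$.*

*Proof.* We first bound the tails of $\mu^N$. Write $b(x)=\Lambda x+h(x)$, where $h$ is bounded and $\Lambda$ is triangular with diagonal entries $-\nu_k<0$. Then

$$
Y_s=e^{s\Lambda}Y_0+\int_0^se^{(s-\tau)\Lambda}h(Y_\tau)\,d\tau+\frac1{\sqrt N}\int_0^se^{(s-\tau)\Lambda}\sigma(Y_\tau)\,dw_\tau .
$$

Since $\|e^{s\Lambda}\|$ decays exponentially, there is a constant $a$, independent of $s$ and $N$, with two properties. Each coordinate of the first integral has modulus at most $a$. Each coordinate of the second is the terminal value of a continuous martingale with quadratic variation at most $a$.

Also, $Y_s\sim\mu^N$ for all $s$, and $e^{s\Lambda}Y_0\to0$ as $s\to\infty$. The exponential martingale inequality therefore gives

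$$
\mu^N\big(|x|_\infty>1+a+r\big)\le2n\,e^{-Nr^2/(2a)},\qquad r>0.
$$

So, given $M$, there is a compact set $C$ with $R(C^c)\ge M$.

Let $x\in C$. By (K), $\theta_sx$ tends to a point of $K$ along some sequence $s\to\infty$. Round these times up to multiples of $t$. Since the flow is continuous and $K$ is invariant, we get $\operatorname{dist}(\theta_{kt}x,K)<\delta/2$ for some integer $k\ge1$. This condition is open in $x$, so by compactness we may take $k\le\ell$, with one $\ell$ for all $x\in C$.

Gronwall's lemma gives

$$
\sup_{s\le\ell t}|\varphi(s)-\theta_s\varphi(0)|\le\text{const}\cdot I_{\ell t}(\varphi)^{1/2}.
$$

Hence every path that starts in $C$ and lies in the closed set $Z_\ell$ has action at least some constant $2\gamma>0$. By (2), $\sup_{x\in C}\mathbb P_x^N(Z_\ell)\le e^{-\gamma N}$ for large $N$.

Either $Y$ is outside $C$ at one of the times $0,\ell t,\dots,(j-1)\ell t$, or this bound applies $j$ times by the Markov property. Thus

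$$
\mathbb P^N(Z_{j\ell})\le j\,\mu^N(C^c)+e^{-j\gamma N}.
$$

It follows that $R(Z_m)\ge\min\{M,j\gamma\}$ for $m\ge j\ell$. Since $M$ and $j$ are arbitrary, the lemma follows. ∎

**Lemma 3 (two-time rates).** *For nonempty open sets $A$ and $D$, with $A$ bounded,*

$$
R(A)+\inf_{x\in\overline A}V(x,D)\ \le\ \Phi(A,D)\ \le\ R(A)+\sup_{x\in\overline A}V(x,D).
$$

*Proof.* We have

$$
\mathbb P^N(Y_0\in A,\ Y_t\in D)=\int_A\mathbb P^N_x(Y_t\in D)\,\mu^N(dx).
$$

By (2), this event has rate at least $R(A)+V(\overline A,\overline D)$. Upper semicontinuity gives $V(x,\overline D)=V(x,D)$. This proves the first inequality.

Now let $\beta>\sup_{x\in\overline A}V(x,D)$. For each $x\in\overline A$ there are $t>0$ and $y\in D$ with $V_t(x,y)<\beta$. By Lemma 1, $V_t(\cdot,y)<\beta$ on a closed ball of positive radius centred at $x$. Finitely many of these balls cover $\overline A$. By (4), one of them, say $C$, satisfies $R(A\cap C)=R(A)$. For this ball and its time $t$, (3) gives

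$$
\mathbb P^N(Y_0\in A,\ Y_t\in D)\ge\mu^N(A\cap C)\,e^{-N(\beta+o(1))}.
$$

Hence $\Phi(A,D)\le R(A)+\beta$. ∎

**Lemma 4 (stationarity).**

(a) *$R(D)=\Phi(G,D)$ for every Borel set $D$.*

(b) *If $G$ is the disjoint union of Borel sets $A$ and $B$, then $\Phi(A,B)=\Phi(B,A)$.*

*Proof.* (a) The inclusion $\{Y_0\in G,\ Y_t\in D\}\subset\{Y_t\in D\}$ gives $\Phi(G,D)\ge R(D)$. Conversely, with $t=1$ in Lemma 2,

$$
\{Y_{m+1}\in D\}\subset Z_m\cup\bigcup_{k=1}^m\{Y_k\in G,\ Y_{m+1}\in D\}.
$$

So $R(D)\ge\min\{R(Z_m),\Phi(G,D)\}$. Let $m\to\infty$.

(b) Fix $t>0$. Let $E$ be the event that the sequence $Y_0,Y_t,Y_{2t},\dots$ visits $G$ and that its first visit is in $A$. Let $E'$ be the same event for the sequence $Y_t,Y_{2t},\dots$. Stationarity gives $\mathbb P^N(E)=\mathbb P^N(E')$, and therefore

$$
\mathbb P^N(E'\setminus E)=\mathbb P^N(E\setminus E').
$$

The events $E$ and $E'$ agree when $Y_0\notin G$. So on $E\setminus E'$ we have $Y_0\in A$, and the next visit to $G$, if there is one, is in $B$. Thus, for every $m$,

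$$
E\setminus E'\subset Z_m\cup\bigcup_{k=1}^m\{Y_0\in A,\ Y_{kt}\in B\}.
$$

On the other hand, $\{Y_0\in B,\ Y_t\in A\}\subset E'\setminus E$. Hence

$$
R(Y_0\in B,\ Y_t\in A)\ge\min\{R(Z_m),\Phi(A,B)\}.
$$

Let $m\to\infty$, and then take the infimum over $t$. This gives $\Phi(B,A)\ge\Phi(A,B)$. The reverse inequality follows by symmetry. ∎

## 4. Proof of the theorem

**Step 1: shrink the neighbourhoods.** By monotonicity, the limits

$$
u_i=\lim_{\delta\downarrow0}R(G_i)\in[0,\infty]
$$

exist. Let $D$ be a nonempty open set. Concatenating paths shows that $V$ satisfies the triangle inequality. Consequently

$$
|V(x,D)-V(K_i,D)|\le\eta(\delta)\quad(x\in\overline{G_i}),
\qquad
|V(K_i,G_j)-V_{ij}|\le\eta(\delta).
$$

Lemmas 1 and 3 now give, as $\delta\downarrow0$,

$$
\Phi(G_i,D)\to u_i+V(K_i,D),\qquad \Phi(G_i,G_j)\to u_i+V_{ij}.\tag{5}
$$

By Lemma 4(a) and (5),

$$
R(D)=\min_i\big(u_i+V(K_i,D)\big).\tag{6}
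$$

Taking $D=\mathbb R^n$ shows that $\min_iu_i=0$. Applying Lemma 4(a) to $G_j$ and using (5) gives $u_j=\min_i(u_i+V_{ij})$. So every $u_j$ is finite.

For a nonempty proper subset $S$ of $\{1,\dots,L\}$, apply Lemma 4(b) to $A=\bigcup_{i\in S}G_i$ and $B=\bigcup_{j\notin S}G_j$. By (5),

$$
\min_{i\in S,\ j\notin S}(u_i+V_{ij})=\min_{i\in S,\ j\notin S}(u_j+V_{ji}).\tag{7}
$$

**Step 2: exchange one arrow.** We claim that $W_i-u_i$ does not depend on $i$. Let $S$ be the set of indices at which it is smallest, and suppose that $S$ is a proper subset.

Choose $i\in S$ and $j\notin S$ attaining the left side of (7), and take an $\{i\}$-graph of cost $W_i$. Its path from $j$ to $i$ contains an arrow $j'\to i'$ with $j'\notin S$ and $i'\in S$.

Delete this arrow and add the arrow $i\to j$. After the deletion, every vertex leads to $i$ or to $j'$, and $j$ leads to $j'$. The result is therefore a $\{j'\}$-graph, and

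$$
W_{j'}\le W_i+V_{ij}-V_{j'i'} .
$$

By (7) and the choice of $i$ and $j$,

$$
u_i+V_{ij}\le u_{j'}+V_{j'i'} .
$$

Together these give $W_{j'}-u_{j'}\le W_i-u_i$. Hence $j'\in S$, a contradiction. This proves the claim.

Since $\min_iu_i=0$, we obtain $u_i=W_i-\min_jW_j$. Now (6) reads $R(D)=\inf_DW$, as required. ∎

## 5. Remarks

**1. Unbounded drift in (2) and (3).** Given $t$, $C$ and $M$, replace $b$ by the bounded Lipschitz drift $b\circ\pi$, where $\pi$ is the projection onto a closed ball centred at $0$. If the ball is large, Gronwall's lemma shows that, for both drifts, every path from $C$ with action at most $M$ stays in its interior. So $\min\{I_t,M\}$ is unchanged on paths from $C$. By (2) for the truncated equation, the two diffusions coincide on $[0,t]$ outside an event of probability at most $e^{-N(M-o(1))}$, uniformly on $C$. Letting $M\to\infty$ gives (2) and (3) for $b$.

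**2. The invariant measure.** The tail estimate in Lemma 2, applied with a deterministic starting point, shows that the laws of $Y_s$, $s\ge0$, are tight. The process is Feller, so an invariant probability measure exists by the Krylov–Bogolyubov theorem. It is unique by [L, Theorem 2], but the proof above does not use this.

**3. Other sets.** The first inequality of Lemma 3 does not use that $D$ is open. Hence "$\ge$" holds in (6) for every Borel set $D$, and

$$
\limsup_{N\to\infty}\frac1N\log\mu^N(D)\le-\inf_DW .
$$

In particular, the large deviation upper bound holds for all closed sets.
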